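\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\oleq}{\leqslant_{\mathrm{o}}}
\newcommand{\icl}{\mathrm{icl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\M}{\mathfrak{M}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem{remark}[theorem]{Remark}

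\begin{document}

\begin{abstract}
A theorem of Paolini and Quadrellaro says that, for Steiner systems, generalised polygons, nets, affine planes and projective Benz planes, the theory of the open non-degenerate structures is complete, decidable and strictly stable, and has no prime model. We give a short proof for all these classes at once. It rests on a single configuration, a long chain of perspectivities, and uses no generic model, no HF-orderings and no predimension. We also correct the description of forking over arbitrary sets.
\end{abstract}

\title[Open Incidence Structures by Zigzags]{On the Model Theory of Open Incidence Structures: A Proof by Zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Free constructions are a classical source of infinite geometries. Hall \cite{hall} built the free projective planes by adding to a finite configuration, again and again, the points and lines that the axioms demand. He noticed that these planes are \emph{open}: each finite non-empty subset has an element incident with at most two others of the subset. Tits \cite{tits} carried the construction over to generalised polygons, and Funk and Strambach \cite{FS} gave a common treatment of many geometries of rank $2$.

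Hyttinen and Paolini \cite{HP} proved that openness axiomatises the theory of the free projective planes. Ammer and Tent \cite{AT} treated generalised polygons, and Barbina and Casanovas \cite{BC} Steiner triple systems. The most general result is the main theorem of Paolini and Quadrellaro \cite{PQ}, which we reprove in the following form.

\begin{theorem*}
Let $T$ be the theory of one of the following classes:
\begin{enumerate}[(1)]
\item $(k,n)$-Steiner systems, where $2\leq k<n$;
\item generalised $n$-gons, where $n\geq 3$;
\item $k$-nets, where $k\geq 3$;
\item affine planes;
\item projective M\"obius, Laguerre or Minkowski planes.
\end{enumerate}
Let $T^+$ be the theory of its open non-degenerate models. Then:
\begin{enumerate}[(a)]
\item $T^+$ is complete, decidable and strictly stable; in particular, the non-degenerate free structures of the class are elementarily equivalent;
\item $T^+$ has no prime model, is not model complete and does not eliminate quantifiers;
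\item for subsets $A,B,C$ of the monster model and $E=\icl(AB)\cap\icl(AC)$,
\[
B\ind_A C\iff E\subseteq\acl(A)\ \text{ and }\ \icl(ABC)=\icl(AB)\otimes_E\icl(AC).
\]
\end{enumerate}
\end{theorem*}

We depart from the wording of \cite{PQ} in two places, and both changes are necessary. First, (c) is stated there with $\icl(A)$ in place of $E$. That formula follows from ours when $\icl(A)=\acl(A)$, and its right-to-left implication follows for every $A$. Its other implication is false in general (Remark~\ref{rem:forking}). Secondly, \cite{PQ} defines the contribution of tangency to valency only for blocks. It must be counted for points too, or $T^+$ is incomplete in case (5) (Remark~\ref{rem:touch}).

The main difficulty of the theorem is to find elements in general position in an arbitrary saturated model. In \cite{HP,BC,PQ} the model is given an HF-ordering, and one constructs elements whose ancestors form deep trees. In \cite{PQ} this is done class by class. Non-superstability then needs a further configuration in each class, and the absence of a prime model needs a predimension and embeddings between free structures. For polygons, \cite{AT} deduces the existence of the required element from the realisation of its type in the generic model. Saturation, however, applies only to types finitely satisfiable in the given model, and this is the point that needs proof.

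We replace these tools by one observation. In a projective plane, project a point back and forth between two lines, using two centres in turn. The resulting path, which we call a \emph{zigzag}, can be constructed freely from either end, and costs one incidence at the other end. So it behaves like an incidence between its ends, but no small confined configuration detects it. An element in general position is obtained by supplying its missing incidences with longer and longer zigzags. A single configuration of zigzags then refutes superstability, model completeness and the existence of a prime model. Zigzags involve no parallelism and no tangency, so the same argument serves in every class.

The surrounding plan, namely back-and-forth between strong subsets and a count of types, comes from \cite{HP,AT,PQ}. Lemma~\ref{lem:basic}(4) goes back to Siebenmann \cite{sieb}, Lemma~\ref{lem:tight} is proved class by class in \cite{PQ}, and Lemma~\ref{lem:finite} adapts the argument with disjoint copies in \cite{AT,PQ}. Chains of perspectivities in open planes were studied by Barlotti \cite{barlotti}. Sklinos \cite{sklinos} excluded a prime model for free groups by showing that the generic type is not isolated, and we follow that pattern. We use only standard model theory \cite{TZ} and one classical fact on Benz planes without proof.

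Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:general} proves the Main Theorem from five elementary geometric facts, which are checked in Section~\ref{sec:app}.

\section{Preliminaries and notations}\label{sec:prelim}

Our structures consist of points and blocks (or lines) with an incidence relation. Neighbours, paths, cycles and the distance $d$ refer to the incidence graph. Subsets carry the induced structure, and we write $XY$ for $X\cup Y$ and $Xx$ for $X\cup\{x\}$.

The lines of a net are divided into $k$ \emph{directions}, which we treat as different sorts. Affine planes have an equivalence relation on lines, called parallelism. M\"obius, Laguerre and Minkowski planes, together called \emph{Benz planes}, have respectively zero, one and two parallelisms on points. They also have a ternary relation ``$b$ touches $c$ at $p$'', which for each point $p$ is an equivalence relation on the blocks through $p$. Its classes are the \emph{pencils} at $p$. By a \emph{class} we mean a parallel class or a pencil; the directions of a net do not count as classes.

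\begin{context}\label{context}
We fix one of the following theories $T$. A \emph{partial structure} is a structure containing none of the forbidden configurations. A model of $T$ is a partial structure satisfying the existence axioms.
\begin{enumerate}[(1)]
\item \emph{Steiner systems.} Forbidden: two blocks with $k$ common points; a block with $n+1$ points. Existence: any $k$ points lie on a block; every block has $n$ points.
\item \emph{Generalised $n$-gons.} Forbidden: a cycle of length less than $2n$. Existence: the diameter is $n$ and the girth is $2n$.
\item \emph{Nets.} Forbidden: two lines with two common points; two lines of one direction with a common point. Existence: every point lies on a line of each direction; lines of different directions meet.
\item \emph{Affine planes.} Forbidden: two lines with two common points; two parallel lines with a common point. Existence: any two points lie on a line; non-parallel lines meet; every point lies on a line of each parallel class.
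\item \emph{Projective Benz planes.} Forbidden: two blocks with three common points; two blocks with two common points, touching at one of them; two parallel points on a block; two points parallel in both senses. Existence: three pairwise non-parallel points lie on a block; if $p$ is on $c$, and $q$ is neither on $c$ nor parallel to $p$, then some block through $q$ touches $c$ at $p$; two blocks touch or have two common points; a parallel class meets every block and every class of the other parallelism.
\end{enumerate}
All sorts, and their elements, are called \emph{unbounded}, except for the blocks of Steiner systems and the points of nets.
\end{context}

\begin{definition}
Let $X$ be a subset and $x$ an element of a partial structure. The \emph{valency} $v(x/X)$ is the number of neighbours of $x$ in $X$, plus the number of classes of $Xx$ containing $x$ and another element, plus $1$ if $x$ is a point at which two blocks of $X$ touch. The \emph{weight} $w(x)$ and the constant $s$ are as follows.
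\[
\begin{array}{l|ccccc}
 &\text{Steiner}&n\text{-gons}&\text{nets}&\text{affine}&\text{Benz}\\ \hline
w(\text{point})&1&2&2&2&2\\
w(\text{block})&k&2&1&2&3\\
s&1&n-2&1&1&1
\end{array}
\]
An element $x\in X$ is \emph{loose} in $X$ if $v(x/X)<w(x)$. A set $P\subseteq X$ is \emph{tight} in $X$ if it is a path of $s$ elements and $v(x/X)=w(x)$ for all $x\in P$. The \emph{hyperfree pieces} of $X$ are its loose singletons and its tight sets. If $P$ is disjoint from $A$ and tight in the partial structure $AP$, then $P$ is \emph{tight over} $A$, and $AP$ is a \emph{tight extension} of $A$.
\end{definition}

The hyperfree pieces are the hyperfree elements, loose ends and clean arcs of \cite{PQ}, subject to Remark~\ref{rem:touch}. That paper does not spell out the Laguerre and Minkowski cases. We use their usual axioms and count parallel classes as in affine planes.

\begin{definition}
A finite non-empty set $D$ disjoint from $A$ is \emph{confined over} $A$ if it contains no hyperfree piece of $AD$. (We do not ask that $D$ be minimal.) A set $A\subseteq B$ is \emph{strong} in $B$, written $A\oleq B$, if no subset of $B$ is confined over $A$. We write $A\leq_m B$ if no subset of size at most $m$ is. We call $B$ \emph{open} if $\emptyset\oleq B$.
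\end{definition}

\begin{definition}
If $B\cap C=E$, the \emph{free amalgam} $B\otimes_E C$ is the structure on $BC$ with the relations of $B$ and of $C$, the equivalence relations being closed under transitivity.
\end{definition}

Three properties of valency are immediate from the definitions.
\begin{enumerate}[(V1)]
\item $v(x/X)$ is the supremum of $v(x/X_0)$ over the finite $X_0\subseteq X$.
\item In $B\otimes_E C$, if $E\subseteq Y\subseteq B$ and $x\in B\setminus E$, then $v(x/YC)=v(x/Y)$.
\item If $P$ is tight both over $E$ and over $C\supseteq E$, then $CP=EP\otimes_E C$.
\end{enumerate}

\section{The general framework}\label{sec:general}

\subsection{Strong subsets}

\begin{lemma}\label{lem:basic}
The following hold in any partial structure.
\begin{enumerate}[(1)]
\item If $P$ is hyperfree in $X$ and meets $Y\subseteq X$, then $P\cap Y$ contains a hyperfree piece of $Y$.
\item Let $D$ be confined over $A$. Then $D$ is confined over a finite subset of $A$. If $A\subseteq B$, then $D\setminus B$ is empty or confined over $B$. If $D'$ is confined over $A$ or over $AD$, then $DD'$ is confined over $A$.
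\item The relations $\oleq$ and $\leq_m$ are transitive. Strong subsets are closed under intersections and unions of chains.
\item If $B$ arises from $A$ by successively adding hyperfree pieces, then $A\oleq B$. The converse holds when $B\setminus A$ is finite.
\item If $E\oleq B$, then $C\oleq B\otimes_E C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a singleton $P$, (1) follows from (V1). In a polygon, if $P$ is tight and no element of $P\cap Y$ is loose in $Y$, then each of these elements keeps both its neighbours, so $P$ is tight in $Y$. Item (2) follows from (1) and (V1), and (3) from (2). For (4), given a finite non-empty $D\subseteq B\setminus A$, apply (1) to the last piece that meets $D$. For the converse, remove hyperfree pieces from $B\setminus A$ one at a time. Item (5) follows from (V2).
\end{proof}

By (2), the union of $A\subseteq M$ with all subsets of $M$ confined over $A$ is the least strong subset containing $A$. This is the \emph{intrinsic closure} $\icl(A)$. Note also that if $A\oleq M$, then $v(x/A)\leq w(x)$ for every $x\in M\setminus A$.

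\begin{lemma}\label{lem:tight}
If $A\oleq M$ and $P\subseteq M$ is tight over $A$, then $AP\oleq M$.
\end{lemma}

\begin{proof}
Suppose that $D$ is confined over $AP$. As $A$ is strong, $PD$ contains a hyperfree piece $P'$ of $APD$, and $P'$ must meet $P$. An element of $P'\cap P$ already has valency equal to its weight in $AP$. So it is not loose and has no neighbour in $D$. Hence $P'$ is a tight path inside $P$, that is, $P'=P$. By (V3) we have $APD=AP\otimes_A AD$, so by (V2) the set $D$ is confined over $A$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $A\oleq M$, let $X\subseteq M$ be finite and let $m<\omega$. Only finitely many sets of size $m$ are confined over $AX$.
\end{lemma}

\begin{proof}
Suppose not. Apply the $\Delta$-system lemma and add the root to $X$. This gives pairwise disjoint sets $D_0,D_1,\dots$ confined over $AX$. Choose $X$ minimal such that there is a sequence with this property, allowing the $D_i$ any finite sizes. In particular $X\cap A=\emptyset$.

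If each element of $X$ had neighbours in infinitely many $D_i$, then $XD_0\cdots D_j$ would be confined over $A$ for large $j$. So we may assume that some $x\in X$ has no neighbour in any $D_i$. Then $x$ has finitely many neighbours in $AXD_0D_1\cdots$, and hence lies in finitely many classes of this structure. Pass to a subsequence so that each of these classes meets all the $D_i$ or none. Deleting $x$ from $AXD_{2i}D_{2i+1}$ now changes the valency of no element of $D_{2i}D_{2i+1}$. These sets are therefore confined over $A(X\setminus\{x\})$, contrary to minimality.
\end{proof}

\begin{corollary}\label{cor:icl}
Let $M$ be open. Then $\icl(Y)\subseteq\acl(Y)$ for all $Y\subseteq M$. If $A\oleq M$ and $X$ is finite, then $\icl(AX)\setminus A$ is countable.
\end{corollary}

\begin{proof}
For finite $X$, the union of the sets of size $m$ confined over $X$ is definable over $X$. It is finite by Lemma~\ref{lem:finite} with $A=\emptyset$. The second claim is immediate from the same lemma.
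\end{proof}

\subsection{Zigzags}

\begin{definition}\label{def:zigzag}
Let $x,z$ be distinct elements of a partial structure $C$. A \emph{zigzag} from $x$ to $z$, its \emph{ends}, is attached to $C$ in three steps.
\begin{enumerate}[(i)]
\item Add a path $x=x_0,x_1,\dots,x_\ell,x_{\ell+1}=z$, the \emph{spine}, with $\ell>2s+2$ new elements.
\item For $1\leq i\leq\ell$ choose a set $L_i\subseteq C\setminus\{x,z\}$ of $w(x_i)-1$ \emph{centres}, so that $L_i=L_j$ if $i\equiv j\pmod 4$ and $L_i\cap L_j=\emptyset$ otherwise.
\item Join $x_i$ to each element of $L_i$ by a new path of length $s$, a \emph{spoke}.
\end{enumerate}
No other relations between distinct elements are added. In a net we require that no point receives two lines of one direction. The \emph{link} $P_i$ consists of $x_i$ and the interiors of its spokes, so $P_i=\{x_i\}$ when $s=1$. The zigzag is \emph{admissible} if:
\begin{enumerate}[(a)]
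\item $x$ is unbounded, and $z$ is unbounded or loose in $C$;
\item no two centres are incident or parallel;
\item no centre is parallel to an end, or at distance at most $s+1$ from it in $C$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:sorts}
Given ends as in (a), the sorts of the spine and of the centres can be chosen consistently with $\ell$ arbitrarily large. There are at least two centres, and all are unbounded. Only nets need a comment. If $z$ is a point, give $x_\ell$ a direction not yet present at $z$. Let the lines of the spine alternate between two directions, which include those of its first and last line, and give the centres a third direction.
\end{remark}

\begin{remark}\label{rem:paths}
A path that leaves $C$ into a zigzag needs at least $s+1$ edges to return. If it needs only $s+1$, then it begins or ends at a centre. So attaching a zigzag $Z$ preserves condition (c) for any other zigzag whose ends and centres lie in $C$ and are not centres of $Z$.
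\end{remark}

\begin{lemma}\label{lem:zigzag}
Let $H$ be a partial structure obtained by attaching to $C$ any number of zigzags, with all ends and centres in $C$.
\begin{enumerate}[(1)]
\item A link $P_i$ is tight over any subset of $H\setminus P_i$ that contains $L_i$ and exactly one of $x_{i-1},x_{i+1}$.
\item If every zigzag has more than $m$ links, then $C\leq_m H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds by construction. Let $D\subseteq H\setminus C$ have at most $m$ elements, and delete from each zigzag a link disjoint from $D$. By (1), what remains is built from $C$ by tight extensions, working inwards from both ends of each zigzag. So $C$ is strong in it, and $D$ is not confined over $C$.
\end{proof}

\subsection{The theory $T^+$}

\begin{definition}\label{def:theory}
A partial structure is \emph{non-degenerate} if it is non-empty and each unbounded element has infinitely many neighbours. The theory $T^+$ says that its models are open non-degenerate models of $T$. It is recursively axiomatised.
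\end{definition}

In \cite{PQ} the theory is presented by extension axioms. Applied to the elements named in an existence axiom, together with any witnesses already present, these give $T$. Applied to sets of size at most one, they give non-degeneracy. So the models considered there are models of our $T^+$.

The \emph{free completion} $F(A)$ is obtained from $A$ by a chain of tight extensions, and has no tight extension itself. For finite $A$ the chain has length at most $\omega$. We use nothing else about it. The \emph{free} structures are the $F(A)$ with $A$ open, and they are open by Lemma~\ref{lem:basic}.

Call $a$ \emph{remote} from $A$ if $v(a/A)=0$ and $d(a,A)>s$. The next proposition contains all the geometry we need. It is proved in Section~\ref{sec:app}, without using any result that follows it.

\begin{proposition}\label{prop:geometry}
Each theory of Context~\ref{context} has the following properties.
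\begin{enumerate}[(C1)]
\item Let $AP$ be a tight extension of $A$. A partial structure $M\supseteq A$ contains only finitely many copies of $P$ over $A$, and at least one if $A\oleq M\models T$. A non-degenerate partial structure without tight extensions is a model of $T$.
\item If $E$ is strong in the partial structures $B$ and $C$, and no subset of $B$ is tight over $E$, then $B\otimes_E C$ is a partial structure.
\item In a model of $T^+$, each unbounded sort has an element remote from any given finite set.
\item Attaching an admissible zigzag to a partial structure gives a partial structure.
\item If $A$ is finite and $F(A)$ has infinitely many points, then $F(A)$ is non-degenerate. For Steiner systems and polygons it suffices that $F(A)$ be infinite.
\end{enumerate}
\end{proposition}

By (C1), the non-degenerate free structures are models of $T^+$. The only role of (C5) is to show that, for finite $A$, non-degeneracy in the sense of \cite{PQ} implies ours.

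\begin{lemma}\label{lem:model}
There is a model $M_0\models T^+$ that is the union of a chain of finite strong subsets, the first of which is a single unbounded element.
\end{lemma}

\begin{proof}
Starting from that element, we perform tasks of two kinds. The first gives an unbounded element a new neighbour with no other relation, which creates no forbidden configuration. The second takes a tight extension of some stage and amalgamates it freely with the current stage, provided the result is a partial structure. Schedule each task infinitely often. By (C1) a task of the second kind succeeds only finitely often, so the union has no tight extension. It is non-degenerate, and only hyperfree pieces were added. Now apply (C1) and Lemma~\ref{lem:basic}(4).
\end{proof}

\begin{remark}\label{rem:touch}
Three blocks touching pairwise at three different points form a confined set, which therefore does not occur in $M_0$. If tangency were ignored in the valency of points, this configuration would be open. Running the last proof from it would then give an open non-degenerate Benz plane not elementarily equivalent to $M_0$.
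\end{remark}

\subsection{Completeness}

\begin{theorem}\label{thm:extension}
Let $M\models T^+$ be $\kappa$-saturated, where $\kappa>\aleph_1$. Suppose that $A\oleq M$ and $A\oleq B$, where $B$ is a partial structure of size less than $\kappa$. Then $B$ embeds over $A$ onto a strong subset of $M$.
\end{theorem}

\begin{proof}
\emph{Reduction to one loose element.} For finite $X\subseteq B$ and $m<\omega$, let $X^m$ be the union of the subsets of $B$ of size at most $m$ that are confined over $X$. Since $B$ is open, $X^m$ is finite by Lemma~\ref{lem:finite}. A copy of $B$ in $M$ is strong exactly when, for all $X$ and $m$, every subset of $M$ of size at most $m$ confined over $X$ lies in $X^m$. These are first-order conditions. Any finite part of them, and of the diagram of $B$, holds in a copy of $AB_0$ with $AB_0\leq_m M$, for a suitable finite $B_0\subseteq B$ and a suitable $m$.

By saturation we may thus assume that $B\setminus A$ is finite, and then, by Lemma~\ref{lem:basic}(4), that it is one hyperfree piece. A tight piece is handled by (C1) and Lemma~\ref{lem:tight}. So let $B=Ab$ with $b$ loose. By saturation again, it suffices to find for each $m$ a copy with $Ab\leq_m M$.

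\emph{Choice of centres.} By (C3) and saturation, choose a sequence $I$ of length $\omega_1$ in $M$, with uncountably many elements of each unbounded sort, each remote from $A$ and from its predecessors. Put $N=\icl(AI)$, choose an unbounded $y$ remote from $N$, and put $C=\icl(Ny)$. By Corollary~\ref{cor:icl} the set $C\setminus N$ is countable, and each of its elements has finitely many neighbours in $N$. Remove these neighbours from $I$.

\emph{The zigzags.} By (C2), $Cb=Ab\otimes_A C$ is a partial structure. Prolong $b$ to a path $Q$ of $s$ elements outside $C$, adding no other relation. Thus $Q=\{b\}$ unless we are in a polygon, and $Cb\oleq CQ$. In $CQ$, a path from $Q$ to $I$ passes through $A$, and a path from $y$ to $I$ first enters $N$ outside $I$. In both cases its length exceeds $s+1$. Moreover, no element of $I$ is parallel to $y$ or to $b$.

For each $q\in Q$ attach $w(q)-v(q/CQ)$ zigzags from $y$ to $q$. Give each more than $m$ links, and take pairwise disjoint sets of centres from $I$. By Remark~\ref{rem:paths} each zigzag is admissible when it is attached, so by (C4) the result $H$ is a partial structure.

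Now $H$ is built from $C$ by tight extensions: add the links of each zigzag starting from $y$, and add $Q$ last. By (C1) and Lemma~\ref{lem:tight}, we may therefore assume that $H\oleq M$. Lemmas~\ref{lem:basic}(5) and~\ref{lem:zigzag}(2) give
\[
Ab\oleq Cb\oleq CQ\leq_m H\oleq M,
\]
and hence $Ab\leq_m M$.
\end{proof}

\begin{corollary}\label{cor:complete}
The theory $T^+$ is complete and decidable. In its monster model $\M$, isomorphisms between small strong subsets are elementary.
\end{corollary}

\begin{proof}
Take two $\kappa$-saturated models, where $\kappa>\aleph_1$. The isomorphisms between their strong subsets of size less than $\kappa$ include the empty map. They form a back-and-forth system, since Theorem~\ref{thm:extension} extends such a map from $A$ to $\icl(Aa)$. This proves completeness and the last claim. A complete recursively axiomatised theory is decidable.
\end{proof}

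\subsection{Stability and forking independence}

From now on subsets of $\M$ are small.

\begin{theorem}
The theory $T^+$ is stable.
\end{theorem}

\begin{proof}
Let $N\preccurlyeq\M$ have size $\lambda=\lambda^{\aleph_0}$, and let $b\in\M$. By Corollary~\ref{cor:icl}, $N$ is strong and $\icl(Nb)\setminus N$ is countable. By Corollary~\ref{cor:complete}, the isomorphism type of $(\icl(Nb),b)$ over $N$ determines $\tp(b/N)$. A hyperfree piece is described by finitely many parameters, so by Lemma~\ref{lem:basic}(4) there are at most $\lambda$ quantifier-free types of finite tuples over $N$. Hence there are at most $\lambda^{\aleph_0}=\lambda$ such isomorphism types.
\end{proof}

We use two standard facts on forking \cite[Chapters 7 and 8]{TZ}. A global type invariant over $E$ does not fork over $E$. In a stable theory, the global non-forking extensions of a type over $E$ are conjugate over $E$. So an $E$-invariant global extension, if there is one, is the only non-forking one.

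\begin{theorem}
Part {\rm(c)} of the Main Theorem holds.
\end{theorem}

\begin{proof}
As $\icl\subseteq\acl$, we may replace $B$ and $C$ by $\icl(AB)$ and $\icl(AC)$. Then $E=B\cap C$ is strong, and $B\ind_A C$ holds exactly when $E\subseteq\acl(A)$ and $B\ind_E C$. So we must prove that
\begin{equation}\label{eq:fork}
B\ind_E C\iff BC=B\otimes_E C\oleq\M.
\end{equation}

Suppose that $P\subseteq B$ is tight over $E$. It is not confined over $C$, so it is tight over $C$ too. Thus $CP=EP\otimes_E C$ by (V3), the sets $EP$ and $CP$ are strong by Lemma~\ref{lem:tight}, and $P\subseteq\acl(E)$ by (C1). Iterating, we reach a strong $E'\subseteq B\cap\acl(E)$ over which no subset of $B$ is tight, with $E'C=E'\otimes_E C\oleq\M$. Replacing $E,C$ by $E',E'C$ changes neither side of \eqref{eq:fork}. So assume that $E'=E$.

For any strong $D\supseteq E$, the free amalgam of $D$ with a copy of $B$ over $E$ is a partial structure by (C2), and both factors are strong in it. By Theorem~\ref{thm:extension} there is a copy $B'$ of $B$ over $E$ with $B'D=B'\otimes_E D\oleq\M$. By Corollary~\ref{cor:complete}, this condition determines a complete type $p_D$ over $D$, which extends $\tp(B/E)$. If $D\subseteq D'$ are both strong, then $B'\otimes_E D\oleq B'\otimes_E D'$ by Lemma~\ref{lem:basic}(5), so $p_D\subseteq p_{D'}$. The union of the $p_D$ is therefore a global type, and it is invariant over $E$. Hence $B\ind_E C$ if and only if $B$ realises $p_C$, which is \eqref{eq:fork}.
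\end{proof}

\begin{remark}\label{rem:forking}
Let $A$ be strong, let $P$ be tight over $A$, and put $B=C=P$. For example, take two points in general position in a projective plane and the line through them. Then $B\ind_A C$, because $P\subseteq\acl(A)$. But $\icl(AB)=\icl(AC)=AP$, so these sets are not freely amalgamated over $\icl(A)=A$. Thus $E$ cannot be replaced by $\icl(A)$ in general.
\end{remark}

\subsection{Failure of superstability}

All the negative results come from the following configuration. Call a set \emph{discrete} if no relation holds between distinct elements of it.

\begin{lemma}\label{lem:G}
For each sort and each $m<\omega$ there are an open partial structure $G$, an element $r\in G$ of that sort and an infinite discrete set $I\oleq G$ such that $\{r\}\leq_m G$ and $\icl(r)=G$.
\end{lemma}

\begin{proof}
Take a discrete set $S$ that is the disjoint union of $\{x,z_0\}$ and finite sets $K_0,K_1,\dots$, where $x$ is unbounded and $r=z_0$. For each $j$ attach a zigzag from $x$ to $z_j$ whose set of centres is $K_j$, and pick $z_{j+1}\in K_j$. The sizes and sorts of the $K_j$ are chosen recursively, by Remark~\ref{rem:sorts}. Give each zigzag more than $m+16$ links, so that every centre lies on at least four spokes. Let $Z_j$ be the union of the links of the $j$th zigzag, and let $G$ be the resulting structure.

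For any $t$, if we attach $Z_t,Z_{t-1},\dots,Z_0$ in this order, then each is admissible by Remark~\ref{rem:paths}. So $G$ is a partial structure by (C4). By Lemma~\ref{lem:zigzag} we have $\{r\}\oleq S\leq_m G$.

Put $I=\bigcup_j(K_j\setminus\{z_{j+1}\})$. Starting from $I$, add
\[
x,\ z_t,\ Z_{t-1},\ z_{t-1},\ \dots,\ Z_0,\ z_0,
\]
taking each $Z_j$ link by link from $x$. Every step adds a hyperfree piece, and any finite subset of $G$ is reached when $t$ is large. Hence $\emptyset\oleq I\oleq G$.

Finally, for $t\geq 4$ let $D=\{x\}\cup\bigcup_{j<t}K_jZ_j$. Unbounded elements have weight at most $3$. So every element of $D$ has valency in $Dr$ greater than its weight, except in the interiors of spokes. These have only $s-1$ elements, none of them loose. Thus $D$ is confined over $r$, and $\icl(r)=G$.
\end{proof}

\begin{theorem}
The theory $T^+$ is not superstable.
\end{theorem}

\begin{proof}
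By Theorem~\ref{thm:extension} we may assume that $G\oleq\M$. Shrink $I$ to an infinite set of one sort. It is still strong, so all its permutations are elementary. If $I_0\subseteq I$ is finite, each element of $I\setminus I_0$ therefore lies in $\acl(r)\setminus\acl(I_0)$. So $\tp(r/I)$ forks over every finite subset of $I$.
\end{proof}

\subsection{Non-existence of prime models}

\begin{theorem}
The theory $T^+$ has no prime model. It is not model complete, and so it does not eliminate quantifiers.
\end{theorem}

\begin{proof}
In each sort, the conditions $\{x\}\leq_m\M$ for $m<\omega$ axiomatise a complete type, by Corollary~\ref{cor:complete}. Strong copies of the structures $G$ show that no finite set of these conditions implies the rest. So this type is not isolated.

Suppose that $M$ is prime. We may assume that $M\preccurlyeq M_0\preccurlyeq\M$. For $a\in M$, the set $\icl(a)\subseteq M$ is finite by Lemma~\ref{lem:model}, so it is built from $\emptyset$ by adding hyperfree pieces. The first piece is a singleton, and it is strong in $\M$. Thus $M$ realises a non-isolated type, which is impossible for a prime model.

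Next let $\{r\}\oleq M_0$ with $r$ unbounded, and take $G$ for the sort of $r$. The zigzags of $G$ remain admissible over $M_0\otimes_{\{r\}}S$, so $H=M_0\otimes_{\{r\}}G$ is a partial structure. It is open, since $\emptyset\oleq G\oleq H$, and therefore embeds in $\M$. The image of $M_0$ is a model of $T^+$ that contains $r$ but not $\icl(r)$. By Corollary~\ref{cor:icl} it is not an elementary substructure.
\end{proof}

\section{Applications}\label{sec:app}

It remains to prove Proposition~\ref{prop:geometry}. One observation is common to all the classes.

\begin{lemma}\label{lem:cycle}
After an admissible zigzag is attached to $C$, no edge of its spine lies on a cycle of length at most $2s+2$.
\end{lemma}

\begin{proof}
Let $x_i,\dots,x_j$, with $i<j$, be a maximal segment of the spine on such a cycle. It is not the whole spine. At each extremity that is not an end of the zigzag, the cycle continues along a spoke.

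If neither extremity is an end, the cycle runs for $2s+j-i$ edges from a centre in $L_i$ to a centre in $L_j$. Then $j-i\leq 2$, so these centres are distinct. They must then be incident, contrary to (b).

Otherwise the cycle runs for at least $s+1$ edges from an end to a centre. It returns in at most $s+1$ edges, the last of which lies in $C$. By Remark~\ref{rem:paths} the whole return path lies in $C$, contrary to (c).
\end{proof}

\subsection{Steiner systems, nets, affine planes and Benz planes}

Here $s=1$. Each forbidden configuration $W$, taken with just the relations in its description, has the following property.
\begin{itemize}
\item[$(*)$] Every point of $W$ is incident with every block of $W$. If $W$ has more than one point, then $v(x/W)\geq w(x)$ for each of its points $x$, and likewise for blocks.
\end{itemize}

\begin{proof}[Proof of {\rm(C1)}]
A tight extension adds one of the following.
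\begin{itemize}
\item Steiner systems: a block on $k$ points; a point on a block.
\item Nets: a point on two lines; a line through a point.
\item Affine planes: a point on two lines; a line on two points; a line on one point and in a given parallel class.
\item Benz planes: a block on three points; a block on two points and in a given pencil at one of them; a point on two blocks that do not touch there; a point on a block and in a given parallel class; a point in two given parallel classes.
\end{itemize}
These are the witnesses for the existence axioms, and the forbidden configurations bound their number. Comparing the two lists in Context~\ref{context}, such an element can be added to $A$ exactly when the corresponding instance of an existence axiom fails in $A$. In particular, a partial structure without tight extensions is a model of $T$, even if it is degenerate.

If $A\oleq M\models T$, the instance holds in $M$. So some $z\in M\setminus A$ has all the relations to $A$ that $P$ has. It has no others, because $v(z/A)\leq w(z)$.
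\end{proof}

\begin{proof}[Proof of {\rm(C2)}]
By hypothesis $v(b/E)<w(b)$ for all $b\in B\setminus E$. A forbidden configuration $W$ in the amalgam would contain some $b\in B\setminus E$ and some $c\in C\setminus E$. These are not incident, so by $(*)$ they are both points or both blocks. Each neighbour of $b$ in $W$ is also a neighbour of $c$, and so lies in $E$. A class that $b$ shares with another element of $W$ is shared with $c$, and so meets $E$. Hence $v(b/E)\geq v(b/W)\geq w(b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(C3)}]
Let $A$ be finite. A non-degenerate Steiner system has infinitely many points, and a non-degenerate net has infinitely many lines of each direction. Each element of $A$ rules out only finitely many of them.

In an affine or Benz plane, take a block outside $A$. Each element of $A$ rules out at most two of its infinitely many points. For an affine line, argue in the same way with the lines through a point outside $A$. For a Benz block, choose points $p$ remote from $A$ and $q$ remote from $Ap$. Then choose a point $r$ remote from $Apq$ and from the finitely many blocks through $p$, $q$ and a point of $A$. The block through $p,q,r$ is remote from $A$.
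\end{proof}

\begin{proof}[Proof of {\rm(C4)}]
Suppose that a forbidden configuration $W$ contains a new element $x_i$. If $W$ has at least two points and two blocks, then by $(*)$ the element $x_i$ has at least $w(x_i)$ neighbours in $W$. One of them is on the spine, and this edge lies on a $4$-cycle, contrary to Lemma~\ref{lem:cycle}.

The other configurations are excluded directly. A new Steiner block has $k+1\leq n$ points, and the only old one that can gain a point is $z$, which is then loose. Concurrent lines of one direction are excluded by Definition~\ref{def:zigzag}. Two parallel elements both lie in $C$. If they had a new common neighbour, they would be two centres, or a centre and an end, contrary to (b) or (c).
\end{proof}

\begin{proof}[Proof of {\rm(C5)}]
Let $F=F(A)$, which is a model of $T$. An infinite Steiner system has infinitely many points, and each lies on infinitely many blocks because blocks are finite. In a net, the points of a line correspond to the lines of any other direction. As $k\geq 3$, all lines and all directions have one size $q$. There are $q^2$ points, so $q$ is infinite.

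In an affine or Benz plane, suppose that a block $c$ contains all the points. Then no two points are parallel, so every new point is created on some block $c'\neq c$. This block has at most one point in the affine case, and at most two in the Benz case. A new block has at least that many points when it is created, so $c'\in A$. Hence there are only finitely many new points, a contradiction.

An affine $F$ therefore contains a triangle, and so has at least three parallel classes. Any three classes form a $3$-net on all the points, so every line is infinite. Joining a point to the points of a line that misses it gives infinitely many lines through it.

A Benz plane $F$ also has a block with three points. Otherwise new blocks would never gain points, so only finitely many points would be created on blocks. All other new points are intersections of two existing parallel classes and create no class, so there would be finitely many points in all. Also, each block has a point, since any two blocks meet. We now apply a classical fact (see \cite[\S5]{del}). If a Benz plane has no empty block, and has a block with three points and a point off it, then for each point $p$ the other points not parallel to $p$ form an ordinary affine plane. Its lines are the blocks through $p$ and the parallel classes missing $p$, and its order does not depend on $p$. That order is infinite when there are infinitely many points. So $F$ is non-degenerate.
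\end{proof}

\subsection{Generalised $n$-gons}

A tight extension of $A$ adds a path of length $n-1$, an \emph{arc}, between two elements of suitable sorts whose distance in $A$ is at least $n+1$. The definition of confined sets gives the following.
\begin{itemize}
\item[$(**)$] If $A\oleq M$, a path with ends in $A$ and non-empty interior in $M\setminus A$ has length at least $n-1$. In case of equality its interior is tight over $A$.
\end{itemize}

\begin{proof}[Proof of {\rm(C1)--(C4)}]
(C1) Two elements are joined by at most one path of length less than $n$. If $A\oleq M\models T$, then by parity the ends of the arc are joined in $M$ by such a path. It does not lie in $A$, so by $(**)$ it is a copy of the arc.

Conversely, if there is no tight extension, any two elements of suitable sorts are within distance $n-1$. If also every element has a neighbour, the diameter is at most $n$. A non-degenerate structure contains a path of length $n+1$, whose ends are then within distance $n-1$. So the girth is $2n$ and the diameter is $n$.

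(C2) A cycle meeting both $B\setminus E$ and $C\setminus E$ contains paths as in $(**)$ on both sides. Their lengths are at least $n$ and $n-1$ respectively. The cycle has even length, so this length is at least $2n$.

(C3) Let $A$ be finite and let $x$ be any element. All but finitely many neighbours $x'$ of $x$ satisfy $d(x',a)=d(x,a)+1$ for every $a\in A$ with $d(x,a)<n$. All neighbours satisfy $d(x',a)=n-1$ when $d(x,a)=n$. After $n-1$ such steps, and again after $n$, we reach elements remote from $A$, one of each sort.

(C4) A cycle through a new element contains an edge of the spine. As $2s+2=2n-2$, Lemma~\ref{lem:cycle} applies.
\end{proof}

\begin{proof}[Proof of {\rm(C5)}]
Let $F=F(A)$ be infinite. It contains an arc, and so has elements of both sorts and no isolated element. As above, its diameter is at most $n$. Hence some element has infinite valency. \emph{Opposite} elements, those at distance $n$, have equal valency, since the neighbours of either correspond to the paths of length $n$ between them.

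Suppose that $F$ is degenerate. Then some $u$ of infinite valency has a neighbour $x$ of finite valency. Infinitely many arcs of the construction start at $u$, and their other ends are distinct. One of these ends lies outside $A$, so it had two neighbours $q,q'$ before its arc to $u$ was added. Both are opposite $u$, and so have infinite valency. All but one of the neighbours of each are opposite $x$. Taking two such neighbours of $q$ and a suitable one of $q'$, we obtain $x_1,x_2,x_3$ of finite valency, at distance $n-1$ from $u$, with no neighbour common to all three.

Consider an arc $u,u_1,\dots,u_{n-1}$ added after the $x_i$ and all their neighbours, with $u_{n-1}\notin\{x_1,x_2,x_3\}$. Let $Y\oleq F$ be the stage it produces. By parity, $x_i$ is joined to $u_2$ by a path of length at most $n-1$. Its first edge lies in $Y$, so by $(**)$ the whole path does. It cannot pass through $u$, so it passes through $u_{n-1}$. Hence $d(x_i,u_{n-1})=2$ for each $i$.

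It follows that $u_{n-1}$ is the unique common neighbour of two of the finitely many neighbours of the $x_i$. This leaves finitely many possibilities for $u_{n-1}$, a contradiction.
\end{proof}

This proves Proposition~\ref{prop:geometry}, and with it the Main Theorem.

\begin{thebibliography}{99}

\bibitem{AT} A.-M. Ammer and K. Tent, \emph{On the model theory of open generalized polygons}, Model Theory \textbf{3} (2024), no.~2; arXiv:2308.03677.

\bibitem{BC} S. Barbina and E. Casanovas, \emph{The elementary theory of free Steiner triple systems}, arXiv:2411.13723.

\bibitem{barlotti} A. Barlotti, \emph{Sul gruppo delle proiettivit\`a di una retta in s\'e nei piani liberi e nei piani aperti}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964), 135--159.

\bibitem{del} A. Delandtsheer, \emph{Dimensional linear spaces}, in: Handbook of Incidence Geometry (F.~Buekenhout, ed.), North-Holland, 1995.

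\bibitem{FS} M. Funk and K. Strambach, \emph{Free constructions}, in: Handbook of Incidence Geometry (F.~Buekenhout, ed.), North-Holland, 1995.

\bibitem{hall} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. \textbf{54} (1943), 229--277.

\bibitem{HP} T. Hyttinen and G. Paolini, \emph{First-order model theory of free projective planes}, Ann. Pure Appl. Logic \textbf{172} (2021), no.~2, 102888.

\bibitem{PQ} G. Paolini and D. E. Quadrellaro, \emph{On the model theory of open incidence structures: the rank 2 case}, arXiv:2411.10792.

\bibitem{sieb} L. C. Siebenmann, \emph{A characterization of free projective planes}, Pacific J. Math. \textbf{15} (1965), 293--298.

\bibitem{sklinos} R. Sklinos, \emph{On the generic type of the free group}, J. Symbolic Logic \textbf{76} (2011); arXiv:1011.3178.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Cambridge University Press, 2012.

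\bibitem{tits} J. Tits, \emph{Endliche Spiegelungsgruppen, die als Weylgruppen auftreten}, Invent. Math. \textbf{43} (1977), 283--295.

\end{thebibliography}

\end{document}
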